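\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{Hind_thm}{Hindman's Theorem}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand\one{\mathbf{1}}
\newcommand\Ucal{\mathcal{U}}
\newcommand\Vcal{\mathcal{V}}
\newcommand\Abb{\mathbb{A}}
\newcommand\Nbb{\mathbb{N}}
\newcommand\Tbb{\mathbb{T}}
\newcommand\op{\mspace{2.5mu}\widehat{\ }\mspace{2.5mu}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Moore's partition theorem]
{Moore's partition theorem\\ and the Intermediate Value Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of Moore's nonassociative form of
Hindman's Theorem for sums of at most two terms.
Finitely additive measures and Brouwer's Fixed Point Theorem
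are replaced by the solution of one quadratic equation.
The measures which the proof produces are each supported on at most two points.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Moore}, Moore investigated how much of the following result
survives when addition is replaced by an operation which is not associative.
His motivation was the amenability problem for Thompson's group $F$.

\begin{Hind_thm} \cite{Hindman}
For every finite coloring of $\Nbb = \{1,2,\ldots\}$, some infinite set
has all of its nonempty finite sums of distinct elements in one color class.
\end{Hind_thm}

Let us recall the setting.
Write $(\Tbb,\op)$ for the free binary system generated by a single element $\one$,
and $\Tbb_n$ for the set of terms in which $\one$ occurs exactly $n$ times.
Each $\Tbb_n$ is finite and nonempty, and
$a \op b \in \Tbb_{m+n}$ whenever $a \in \Tbb_m$ and $b \in \Tbb_n$.
As Moore points out, the literal analog of Hindman's Theorem fails at once:
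the coloring
\begin{equation} \label{parity}
c(\one) = 0, \qquad c(a \op b) = 1 - c(a)
\end{equation}
always separates $a$ from $a \op b$.

His remedy is to allow averages of terms of the same size.
Let $\Abb_n$ be the set of probability measures on $\Tbb_n$,
written as formal convex combinations of terms,
and let $\Abb$ be the union of these sets.
The operation $\op$ is extended bilinearly to maps
$\Abb_m \times \Abb_n \to \Abb_{m+n}$, and a function $c:\Tbb \to [0,1]$
is extended linearly to each $\Abb_n$.
Call a sequence $\mu_i$ $(i < \infty)$ \emph{increasing} if
$\mu_i \in \Abb_{n_i}$ where $n_0 < n_1 < \cdots$.
The partition theorem of \cite{Moore} is the following.

\begin{thm} \cite[Theorem 1.2]{Moore} \label{main}
For every $c:\Tbb \to [0,1]$ and every $\epsilon > 0$ there exist $r \in [0,1]$
and an increasing sequence $\mu_i$ $(i < \infty)$ in $\Abb$ satisfying
\[
|c(\mu_i) - r| < \epsilon \quad \textrm{for all } i,
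\qquad
|c(\mu_i \op \mu_j) - r| < \epsilon \quad \textrm{for all } i < j.
\]
\end{thm}

Moore conjectured an extension to longer products, and derived it from a second
conjecture on the existence of idempotent measures.
He later refuted both \cite{no_idempotent}, and a proof that $F$ is nonamenable
has since been given by OpenAI \cite{OpenAI} (see \cite{KimLodha}).
Theorem \ref{main} is unaffected by these developments, and the only earlier proof of it
which I know is the original one.

That proof starts, like the Galvin--Glazer proof of Hindman's Theorem (see \cite{HS}),
from an idempotent ultrafilter $\Ucal$ on $\Nbb$.
It extends $\op$ to all finitely additive probability measures on $\Tbb$,
forms the limit $\Abb_\Ucal$ of the sets $\Abb_n$ in the weak* topology,
and uses the partial continuity of $\op$ to show that $\Abb_\Ucal$ is closed under $\op$.
Next $c$ is approximated by means of a finite Boolean algebra, and Brouwer's Fixed Point Theorem
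is applied to a simplex spanned by ultrafilters on $\Tbb$ which represent atoms of this algebra.
Finally the fixed point is approximated by elements of $\Abb$.

I will show that this apparatus can be avoided by keeping just two terms from each $\Tbb_n$:
one where $c$ is least and one where $c$ is greatest.
The segments joining these pairs need not be closed under $\op$, but closure is not needed.
A product of minimizers has color at least the minimum for its size,
and a product of maximizers has color at most the maximum.
These two inequalities are all that the Intermediate Value Theorem requires.
The use of an idempotent ultrafilter and the closing recursion are due to Galvin and Glazer,
and the plan of first equating the limiting colors of single measures and of products is Moore's.
What is new is the way in which this equation is solved.

Section \ref{prelim} reviews limits along ultrafilters and includes, for completeness,
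the standard proof that idempotents exist.
Theorem \ref{main} is proved in Section \ref{proof_section}.
Section \ref{assoc_section}, on which the proof does not depend,
uses the same idea to reduce the theorem to its own associative special case
without any ultrafilters.

\section{Preliminaries}

\label{prelim}

Everything in this section is classical and can be found in \cite{HS}.
The set $\beta \Nbb$ of ultrafilters on $\Nbb$ is a compact Hausdorff space,
with basic clopen sets $\{\Ucal : A \in \Ucal\}$ for $A \subseteq \Nbb$.
If $x_n$ $(n \in \Nbb)$ is a bounded real sequence, then $\lim_{n \to \Ucal} x_n$
is the unique real $x$ such that $\{n : x_n \in I\} \in \Ucal$
for every open interval $I$ containing $x$.
This limit is linear and preserves weak inequalities.

The sum of two ultrafilters is the ultrafilter defined by
\[
A \in \Ucal + \Vcal \quad \Leftrightarrow \quad
\{m : \{n : m+n \in A\} \in \Vcal\} \in \Ucal .
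\]
It is immediate from this formula that $+$ is associative and that
$\Ucal \mapsto \Ucal + \Vcal$ is continuous for each $\Vcal$.
We will need one consequence of the argument of Ellis \cite{Ellis} and Numakura \cite{Numakura}.

\begin{lem} \label{idempotent}
There is a nonprincipal ultrafilter $\Ucal$ on $\Nbb$ such that every bounded real sequence satisfies
\begin{equation} \label{shift}
\lim_{m \to \Ucal} \lim_{n \to \Ucal} x_{m+n} = \lim_{n \to \Ucal} x_n .
\end{equation}
\end{lem}

\begin{proof}
By Zorn's Lemma and compactness, $\beta \Nbb$ has a minimal nonempty compact subsemigroup $K$.
Take $\Ucal \in K$.
Since $K + \Ucal$ is a nonempty compact subsemigroup of $K$, it equals $K$.
Hence the compact subsemigroup $\{\Vcal \in K : \Vcal + \Ucal = \Ucal\}$ is nonempty,
and it too equals $K$.
Thus $\Ucal + \Ucal = \Ucal$, and $\Ucal$ is nonprincipal because $n + n \ne n$ for $n \in \Nbb$.

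Let $x$ be the right side of (\ref{shift}) and let $\delta > 0$.
The set $\{k : |x_k - x| \leq \delta\}$ belongs to $\Ucal = \Ucal + \Ucal$.
By the definition of the sum, the left side of (\ref{shift}) is therefore within $\delta$ of $x$.
\end{proof}

\section{Interpolating between the extremes of a coloring}

\label{proof_section}

We now prove Theorem \ref{main}.
Let $c$ and $\epsilon$ be given.
All limits are taken along a fixed $\Ucal$ as in Lemma \ref{idempotent}.

For each $n$, choose $a_n,b_n \in \Tbb_n$ at which $c \restriction \Tbb_n$
attains its minimum and its maximum, respectively.
For $p \in [0,1]$ set
\begin{equation} \label{segment}
\nu_n^p = (1-p)\, a_n + p\, b_n \in \Abb_n
\end{equation}
and define
\[
f(p) = \lim_n c(\nu_n^p), \qquad
g(p) = \lim_m \lim_n c(\nu_m^p \op \nu_n^p).
\]
Since limits are linear and
\begin{align*}
c(\nu_n^p) &= (1-p)\, c(a_n) + p\, c(b_n), \\
c(\nu_m^p \op \nu_n^p) &= (1-p)^2 c(a_m \op a_n)
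 + p(1-p) \big( c(a_m \op b_n) + c(b_m \op a_n) \big) + p^2 c(b_m \op b_n),
\end{align*}
both $f$ and $g$ are polynomials of degree at most $2$.
The terms $a_m \op a_n$ and $b_m \op b_n$ lie in $\Tbb_{m+n}$, so
\[
c(a_m \op a_n) \geq c(a_{m+n}), \qquad c(b_m \op b_n) \leq c(b_{m+n}).
\]
Taking limits and using (\ref{shift}), we get $g(0) \geq f(0)$ and $g(1) \leq f(1)$.
By the Intermediate Value Theorem, $f(p) = g(p)$ for some $p \in [0,1]$.
Let $r \in [0,1]$ be this common value and write $\nu_n$ for $\nu_n^p$.

As $f(p) = g(p) = r$, the set
\[
X = \{m : |c(\nu_m) - r| < \epsilon \textrm{ and } |\lim_n c(\nu_m \op \nu_n) - r| < \epsilon\}
\]
is in $\Ucal$.
For each $m \in X$, the second condition and the fact that $\Ucal$ is nonprincipal show that
\[
X_m = \{n > m : |c(\nu_m \op \nu_n) - r| < \epsilon\}
\]
is in $\Ucal$ as well.
We may therefore recursively choose $n_j \in X \cap \bigcap_{i < j} X_{n_i}$.
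The sequence $\mu_i = \nu_{n_i}$ $(i < \infty)$ is increasing and satisfies
both inequalities of Theorem \ref{main}. \qed

\section{Comparison with the associative case}

\label{assoc_section}

The idempotent is the one nonelementary ingredient which remains.
We will see here that it is only needed for the following special case of Hindman's Theorem.

\begin{itemize}
\item[(H)]
For every finite coloring of $\Nbb$ there is an infinite $H \subseteq \Nbb$ such that
$H \cup \{m+n : m,n \in H \textrm{ and } m < n\}$ is monochromatic.
\end{itemize}

Any proof of Theorem \ref{main} also proves (H).
Indeed, given $d:\Nbb \to \{0,\ldots,k-1\}$, apply the theorem with $\epsilon = 1/(2k)$
and $c(t) = d(n)/k$ for $t \in \Tbb_n$.
If $\mu_i \in \Abb_{n_i}$, then $H = \{n_i : i < \infty\}$ is as required.

Conversely, Theorem \ref{main} follows from (H) and Ramsey's Theorem \cite{Ramsey},
which states that any finite coloring of the pairs from an infinite set is constant
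on the pairs from some infinite subset.
Given $c$ and $\epsilon$, define $a_n$, $b_n$, and $\nu_n^p$ as in (\ref{segment})
and partition $[0,1]$ into finitely many intervals of length less than $\epsilon$.
Color $n$ by the ordered pair of intervals containing $c(a_n)$ and $c(b_n)$, and let $H$ be given by (H).
Then color each pair $m < n$ from $H$ by the ordered quadruple of intervals containing
\[
c(a_m \op a_n), \quad c(a_m \op b_n), \quad c(b_m \op a_n), \quad c(b_m \op b_n),
\]
and let $n_0 < n_1 < \cdots$ list an infinite homogeneous subset of $H$.
Taking convex combinations shows that, for every $p \in [0,1]$ and all $i < j$,
\[
|c(\nu_{n_i}^p) - c(\nu_{n_0+n_1}^p)| < \epsilon,
\qquad
|c(\nu_{n_i}^p \op \nu_{n_j}^p) - c(\nu_{n_0}^p \op \nu_{n_1}^p)| < \epsilon .
\]
The polynomial $c(\nu_{n_0}^p \op \nu_{n_1}^p) - c(\nu_{n_0+n_1}^p)$
is nonnegative at $p=0$ and nonpositive at $p=1$.
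If $p \in [0,1]$ is a zero of it, then $r = c(\nu_{n_0+n_1}^p)$ and $\mu_i = \nu_{n_i}^p$
satisfy Theorem \ref{main}.

Hindman, Leader, and Strauss \cite[Question 12]{HLS} asked whether (H) has a proof
which does not also prove Hindman's Theorem.
To my knowledge this is still open; see \cite{CarlucciDAmico} and \cite{DiNassoJin} for recent work.

\section{Concluding remarks}

The proof gives somewhat more than was stated.
Each $\mu_i$ is a convex combination of two terms, with weights which do not depend on $i$,
and the coloring (\ref{parity}) shows that single terms would not suffice.
If $c$ has finite range, then the intervals in Section \ref{assoc_section} can be chosen to
separate its values, and we obtain the exact equalities $c(\mu_i) = c(\mu_i \op \mu_j) = r$ for $i<j$.

On the other hand, the argument relies on the order of the real line.
Moore's fixed point argument \cite[Proposition 3.2]{Moore} can treat finitely many functions $c$ at once.
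Theorem \ref{main} does not assert this, and I have not reproved it.
Nor should a single parameter $p$ be expected to solve two equations simultaneously.
In particular, the method does not settle the following problem, which is raised in \cite[\S 3]{Moore}.

\begin{question}
Can one also require in Theorem \ref{main} that
$|c(\mu_i \op (\mu_j \op \mu_k)) - r| < \epsilon$ whenever $i < j < k$?
\end{question}

\end{document}
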